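\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\dTV}{\operatorname{d}_{\rm TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bgam}{\boldsymbol{\gamma}}

\title{Edgeworth expansion on Wiener chaos in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a vector of $d$ orthonormal elements of the $p$-th Wiener chaos. We prove that its law has an Edgeworth expansion of every order in total variation, with constants that do not depend on $d$. Besides the expected remainder, the bound contains one extra term. This term is negligible as soon as a certain operator norm of the kernels is smaller than a negative power of $d$. In that regime we determine the distance between $F$ and a standard Gaussian vector. It equals $2\Phi(\ell/2)-1+o(1)$, where $\ell^2=\sum_j|\kappa_j|^2/j!$ is a finite sum of squared Hilbert--Schmidt norms of cumulant tensors. For $p\ge3$ the extra term cannot be removed.

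As an application, we locate the Gaussian threshold for Wishart tensors of order $p$ built from $n$ samples in $\R^N$. It is $n\asymp N^{3p/2}$ for even $p$ and $n\asymp N^p$ for odd $p$. We also find the shape of the transition, for the full tensor and for a wide class of subsets of its entries.
\end{abstract}

\maketitle

\section{Introduction}

Edgeworth expansions describe how a nearly Gaussian law differs from the Gaussian one. For a normalized sum of $n$ i.i.d.\ variables, the normal density is corrected by Hermite polynomials whose coefficients are products of cumulants, and each new term gains a factor $n^{-1/2}$ \cite{BR}. Mansanarez, Poly and Swan \cite{MPS} recently proved the analogue on Wiener chaos. If $F$ is a real variable of unit variance in the $p$-th chaos, then its Hermite series, truncated at order $4m-1$, lies within total variation distance $C_{p,m}\kappa_4(F)^{(m+1)/2}$ of its law.

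Many Gaussian approximations in statistics and random matrix theory concern a whole array of polynomials, whose size grows. The model case is the Wishart matrix of $n$ Gaussian vectors in $\R^N$. Its normalized entries lie in the second chaos, and they are jointly close to independent Gaussian variables exactly when $n\gg N^3$ \cite{JL,BDER}. Thresholds of this kind have been found one ensemble at a time. In this paper we derive them from an Edgeworth expansion that is uniform in the dimension.

\subsection{The Fourth Moment Theorem for vectors}

On a fixed chaos, asymptotic normality is equivalent to the vanishing of the fourth cumulant \cite{NuP}. The Malliavin--Stein method makes this quantitative \cite{NP09}, and in dimension one the distance to the Gaussian law is of exact order $|\kappa_3|+\kappa_4$ \cite{BBNP,NP15}. The qualitative theorem extends to vectors \cite{PT}. The usual bounds for vectors involve the excess fourth moment $\E|F|^4-d(d+2)$, see \cite{NR,NPS,LNP}.

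In high dimension this excess is too crude. It is a trace of the fourth cumulant tensor, and it can be very large while $F$ is close to Gaussian in total variation. We shall see that the relevant quantities are Hilbert--Schmidt norms.

\subsection{Main results}

Fix $p\ge2$. Let $F=(F_1,\dots,F_d)$, where $F_a=I_p(f_a)$ is the multiple integral of a symmetric tensor $f_a\in\HH^{\otimes p}$, and suppose that $\E[F_aF_b]=\mathbf 1_{a=b}$. Let $Z$ be an independent standard Gaussian vector in $\R^d$, with law $\gamma$. We write $|\cdot|$ for Hilbert--Schmidt norms, $\kappa_j\in(\R^d)^{\otimes j}$ for the $j$-th cumulant tensor of $F$, and $H_j(x)\in(\R^d)^{\otimes j}$ for the $j$-th Hermite tensor.

For $1\le r\le p$, define
\[
T_r:\HH^{\otimes r}\to\R^d\otimes\HH^{\otimes(p-r)},\qquad T_rg=(f_a\otimes_rg)_{a\le d},
\]
where $\otimes_r$ is the contraction of order $r$. With maxima taken over $1\le r<p$, set
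\begin{gather*}
v=\max_r\Big(\sum_{a,b,c,e}\langle f_a\otimes_rf_b,f_c\otimes_rf_e\rangle^2\Big)^{1/2},\\
\tau=\max_r\sum_{a,b}|f_a\otimes_rf_b|^2,\qquad \sigma=\max_r\|T_r\|_{\op}.
\end{gather*}
With constants depending only on $p$, these parameters satisfy (see Section \ref{s:prelim})
\begin{equation}\label{eq:rel}
\sigma^4\le\tau\le d\sigma^2,\qquad |\kappa_3|^2+v\le C\tau,\qquad \tau\asymp\E|F|^4-d(d+2).
\end{equation}
In dimension one, $v$ and $\tau$ are both comparable to $\kappa_4$. In homogeneous models, $\sigma^2$ is of the order of $d$ divided by the number of underlying Gaussian variables.

Let $\bgam_{F,m}$ be the signed measure whose density with respect to $\gamma$ is
\[
x\longmapsto1+\sum_{j=3}^{3m}\frac1{j!}\langle\E H_j(F),H_j(x)\rangle .
\]

\begin{theorem}\label{thm:main}
For all integers $m,k\ge1$ there is a constant $C$, depending only on $p,m,k$, such that the following holds in every dimension. If $\varepsilon:=|\kappa_3|^2+v\le1$, then
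\[
\dTV(\P_F,\bgam_{F,m})\le C\big(\varepsilon^{(m+1)/2}+\tau\sigma^k\big).
\]
\end{theorem}

The exponent $k$ is arbitrary. By \eqref{eq:rel}, the term $\tau\sigma^k$ is therefore negligible in two situations. If $\tau$ is small, the whole bound is $O(\tau^{(m+1)/2})$ for large $k$. This gives the expansion of \cite{MPS} in every dimension, with a dimension-free constant. If $\sigma\le d^{-c}$ for some $c>0$, the term is smaller than any given power of $1/d$, even when $\tau$ is large. It is this second situation that yields sharp thresholds.

Given $k$, put
\[
K=2k+7,\qquad \ell^2=\sum_{j=3}^K\frac{|\kappa_j|^2}{j!}.
\]

\begin{theorem}\label{thm:rate}
There are constants $c,C>0$, depending only on $p,k$, such that
\[
c\min(1,\ell)-C\tau\sigma^k\le\dTV(F,Z)\le C(\ell+\tau\sigma^k).
\]
\end{theorem}

The higher cumulants are controlled by $v$, again without any dependence on $d$.

\begin{proposition}\label{prop:cum}
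For $j\ge4$ one has $|\kappa_j|\le C_{p,j}v^{j/4}$. For $j\ge5$ one also has $|\kappa_j|\le C_{p,j}\,\sigma v^{(j-1)/4}$. If the $f_a$ have nonnegative coordinates in some orthonormal basis of $\HH$, then $v\asymp|\kappa_4|$, with constants depending only on $p$.
\end{proposition}

Hence $\dTV(F,Z)\le C(|\kappa_3|+v+\tau\sigma^k)$. In particular
\[
\dTV(F,Z)\le C_p\big(\E|F|^4-d(d+2)\big)^{1/2}
\]
in every dimension. Our third theorem covers the whole transition between distance $0$ and distance $1$. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:profile}
Consider a sequence of such vectors, with $p$ fixed and arbitrary dimensions, along which $\tau\sigma^k\to0$ for some fixed $k$. Then
\[
\dTV(F,Z)=2\Phi(\ell/2)-1+o(1).
\]
If $v$ is bounded, or if the kernels are nonnegative, one may replace $\ell$ by
\[
\ell_*=\big(|\kappa_3|^2/6+|\kappa_4|^2/24\big)^{1/2}.
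\]
\end{theorem}

Some hypothesis on $\sigma$ is necessary.

\begin{proposition}\label{prop:spike}
For every $p\ge3$ there is a sequence of such vectors along which $\sigma$ is bounded, $v\to0$, and $|\kappa_j|\to0$ for every $j\ge3$, while $\dTV(F,Z)\to1$.
\end{proposition}

We leave two questions open. We do not know whether the term $\tau\sigma^k$ can be removed when $p=2$, nor whether $v\asymp|\kappa_4|$ for kernels of arbitrary sign.

\subsection{Comparison with literature}

\begin{itemize}
\item The expansion of \cite{MPS}, and its extension to finite sums of chaoses \cite{Man}, concern real random variables. For vectors of fixed dimension, \cite{Cam} gives one-term expansions for smooth test functions.

\item Entropic bounds and convergence of densities for chaotic vectors are proved in \cite{NPS,HMP}, in fixed dimension. The Wasserstein bound of \cite{LNP} is dimension-free and is of order $\sqrt\tau$. It gives no information once $\tau$ is large.

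\item For Wishart matrices, the threshold is due to \cite{JL,BDER}, the shape of the transition to \cite{RR}, and finer approximations to \cite{CWe}. For a subset of the entries, \cite{BBH} gives conditions in terms of subgraph counts that are sharp for large classes of subsets. These proofs use the Wishart density, or the fact that a row is Gaussian given the other vectors.

\item Wishart tensors are studied in \cite{NZ,Mik}. The sufficient condition of \cite{Mik}, in Wasserstein distance, is $n\gg N^{2p-1}$, which is the condition $\tau\to0$. For closely related ensembles, \cite{KMW} finds the threshold for tests given by low-degree polynomials, and presents the discrepancy as evidence of a gap between statistical and computational thresholds. Corollary \ref{cor:wishart} shows that there is no such gap in total variation for the ensemble considered here.

\item The density of $\bgam_{F,m}$ is the low-degree likelihood ratio of \cite{KWB}. Our theorems give a general condition under which it predicts the total variation distance. The example in Proposition \ref{prop:spike} is the spiked tensor model of \cite{MR}, where this prediction is known to fail.

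\item Several ingredients are borrowed. Cumulant expansions of Stein's identity come from \cite{Bar}, and their Malliavin form from \cite{NP10,BBNP}. For cumulant bounds in dimension one, see \cite{BBNP,ST}. Norms like $\sigma$ appear in noncommutative Khintchine inequalities \cite{HP}. Smoothing on the event where the Malliavin matrix is invertible is classical, see \cite{BCP}. The new points are an integration by parts of arbitrary order that is bounded in Hilbert--Schmidt norm, the doubling argument behind Proposition \ref{prop:cum}, and the summation of the expansion in Section \ref{s:critical}.
\end{itemize}

\subsection{Application to Wishart tensors}

Let $(X_{l,i})_{l\le n,\,i\le N}$ be independent standard Gaussian variables, and let $\mathcal M$ be a nonempty family of $p$-element subsets of $\{1,\dots,N\}$. Put $X_{l,I}=\prod_{i\in I}X_{l,i}$ and
\[
W=(W_I)_{I\in\mathcal M},\qquad W_I=\frac1{\sqrt n}\sum_{l=1}^nX_{l,I}.
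\]
Let $t_j$ be the sum, over $(I_1,\dots,I_j)\in\mathcal M^j$, of the squared joint cumulant of $X_{1,I_1},\dots,X_{1,I_j}$. Then
\[
\ell_*^2=\frac{t_3}{6n}+\frac{t_4}{24n^2}.
\]
When $p=2$, the family $\mathcal M$ is a graph, $t_3/6$ is its number of triangles, and $t_4$ is comparable to its number of closed walks of length four.

\begin{corollary}\label{cor:wishart}
Fix $A,a>0$, and suppose that each index $i$ belongs to at most $An^{1-a}$ sets of $\mathcal M$. Then $\dTV(W,Z)\asymp\min(1,\ell_*)$, with constants depending only on $p,A,a$. Moreover, uniformly in $N$ and $\mathcal M$,
\[
\dTV(W,Z)=2\Phi(\ell_*/2)-1+o(1)\qquad(n\to\infty).
\]
If $\mathcal M$ consists of all $p$-element subsets and $N\ge2p$, both conclusions hold without any relation between $n$ and $N$, and
\[
\dTV(W,Z)\asymp
\begin{cases}
\min\big(1,N^{3p/4}/\sqrt n\big)&\text{if $p$ is even},\\
\min\big(1,N^p/n\big)&\text{if $p$ is odd}.
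\end{cases}
\]
\end{corollary}

For $p=2$ and $n/N^3\to c$, the limit is $\operatorname{erf}\big(1/(4\sqrt{3c})\big)$, in agreement with \cite{RR}. For $p=3$, the threshold is $n\asymp N^3$, whereas the condition $\tau\to0$ requires $n\gg N^5$.

\section{Structure of the paper}

Section \ref{s:prelim} recalls the tools we use. Section \ref{s:overview} derives the identity on which the proof rests. Section \ref{s:tensor} contains the tensor estimates and proves Proposition \ref{prop:cum}, and Section \ref{s:ibp} contains the integration by parts. Theorems \ref{thm:main} and \ref{thm:profile} are proved in Sections \ref{s:proof} and \ref{s:critical}. Appendix \ref{a:lower} treats lower bounds and Theorem \ref{thm:rate}. Appendix \ref{a:models} proves Corollary \ref{cor:wishart} and Proposition \ref{prop:spike}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notations}

\begin{itemize}
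\item The letter $E$ denotes an auxiliary Hilbert space. Constants $C$ may depend on $p$, $k$ and the degrees and orders in a statement. They never depend on $d$, $F$, $\HH$ or $E$.
\item The tensor factors of an element of $\HH^{\otimes n}$ are called its \emph{legs}. The symmetrization of a tensor $G$ is $\widetilde G$.
\item $\CC$ is the set of smooth compactly supported functions $h:\R^d\to[-1,1]$. For finite signed measures, $\dTV(\mu,\nu)=\frac12\sup_{h\in\CC}|\int h\,d(\mu-\nu)|$.
\item Hermite tensors are defined by $e^{\langle\theta,x\rangle-|\theta|^2/2}=\sum_j\langle H_j(x),\theta^{\otimes j}\rangle/j!$.
\end{itemize}
One has $\|\langle G,H_j(Z)\rangle\|_2=\sqrt{j!}\,|\widetilde G|$. Gaussian integration by parts then gives, for $h\in\CC$, $y\in\R^d$ and $u>0$,
\begin{equation}\label{eq:gauss}
\big|\E\langle G,\nabla^jh(y+\sqrt uZ)\rangle\big|\le u^{-j/2}\sqrt{j!}\,|\widetilde G|.
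\end{equation}
As formal power series in $\theta$,
\begin{equation}\label{eq:formal}
\sum_{j\ge0}\frac{\langle\E H_j(F),\theta^{\otimes j}\rangle}{j!}=\exp\Big(\sum_{j\ge3}\frac{\langle\kappa_j,\theta^{\otimes j}\rangle}{j!}\Big).
\end{equation}

\subsection{Wiener chaoses}

Let $\PP_n(E)$ be the space of $E$-valued sums of multiple integrals of order at most $n$. We have $I_n(u)=I_n(\widetilde u)$ and $\|I_n(u)\|_2=\sqrt{n!}\,|\widetilde u|$. We use the following standard facts, see \cite{Jan,NP12,PTa}.

\begin{itemize}
\item \emph{Product formula.} The product $I_m(u)I_n(w)$ is the sum, over all partial pairings of the legs of $u$ with those of $w$, of the multiple integral of the corresponding contraction.
\item \emph{Hypercontractivity.} On $\PP_n(E)$ the $L^q$ norms, $1\le q<\infty$, are equivalent, with constants depending only on $n$ and the exponents.
\item \emph{Diagram formula.} A \emph{diagram} on $j$ vertices is a pairing of the legs of $j$ tensors of order $p$, with no pair inside one tensor. It defines a loopless $p$-regular multigraph, and a full contraction $\mathcal D(g_1,\dots,g_j)\in\R$. The entry $\kappa_j(a_1,\dots,a_j)$ is the sum of $\mathcal D(f_{a_1},\dots,f_{a_j})$ over the connected diagrams $\mathcal D$.
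\item \emph{Carbery--Wright inequality} \cite{CW}. For $0\ne G\in\PP_n(\R)$ and $x>0$, one has $\P(|G|\le x)\le C_n(x/\|G\|_2)^{1/n}$.
\end{itemize}

We now check \eqref{eq:rel}. The operator $T_rT_r^*$ has blocks $f_a\otimes_rf_b$, and $|T_r|^2=d/p!$. This gives $\sigma^4\le\tau\le d\sigma^2$. The Gram matrix of the tensors $f_a\otimes_rf_b$ has Hilbert--Schmidt norm at most its trace, so $v\le\tau$. Bessel's inequality gives
\[
\|T_p\|_{\op}\le1 .
\]
The entry $\kappa_3(a,b,c)$ vanishes for odd $p$, and is a fixed multiple of $\langle f_a\otimes_{p/2}f_b,f_c\rangle$ for even $p$. Hence $|\kappa_3|^2\le C\tau$. Finally, $\E|F|^4-d(d+2)=\sum_{a,b}\kappa_4(a,a,b,b)$. By \cite{NR}, each summand is a linear combination, with positive coefficients depending only on $p$, of $|f_a\otimes_rf_b|^2$ and $|f_a\widetilde\otimes_rf_b|^2$ for $1\le r<p$.

\subsection{Operators from Malliavin calculus}

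Let $D$, $\delta$ and $L=-\delta D$ be the Malliavin derivative, its adjoint, and the Ornstein--Uhlenbeck generator \cite{NP12}. One has $\|\delta(u)\|_2^2\le\|u\|_2^2+\|Du\|_2^2$, and $\|\delta(u)\|_2\le\sqrt{n+1}\,\|u\|_2$ for $u\in\PP_n(\HH\otimes E)$. Write the Malliavin matrix as
\[
\Gamma=(\langle DF_a,DF_b\rangle)_{a,b}=p(I+\Delta).
\]
By the product formula,
\begin{equation}\label{eq:Delta}
\Delta_{ab}=\sum_{r=1}^{p-1}c_{p,r}I_{2p-2r}(f_a\otimes_rf_b),\qquad \|\Delta\|_2+\|D\Delta\|_2\le C\sqrt\tau .
\end{equation}

For $G\in\PP_n(E)$, put $\Theta G=(\langle DF_a,-DL^{-1}G\rangle_\HH)_{a\le d}$. This variable takes values in $\R^d\otimes E$. For smooth $\phi:\R^d\to E$ with bounded derivatives,
\begin{equation}\label{eq:cov}
\E\langle G,\phi(F)\rangle=\langle\E G,\E\phi(F)\rangle+\E\langle\Theta G,\nabla\phi(F)\rangle .
\end{equation}
The iterated carr\'es du champ are $\Gamma_j=\Theta^jF$. Thus $\Gamma_1=I+\Delta$, and $\Gamma_j=\Theta^{j-1}\Delta$ for $j\ge2$. By \cite{NP10}, applied to the real variables $\langle\theta,F\rangle$, the symmetrization of $\E\Gamma_{j-1}$ is $\kappa_j/(j-1)!$.

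\section{Overview of the proof}\label{s:overview}

We interpolate between $Z$ and $F$ along $F_s=\sqrt s\,F+\sqrt{1-s}\,Z$. Introduce the differential operators with constant coefficients
\[
A_s=\sum_{j=3}^K\frac{s^{j/2}}{j!}\langle\kappa_j,\nabla^j\rangle,\qquad \dot A_s=\frac{d}{ds}A_s,
\]
and put $e_r(z)=\sum_{i=0}^rz^i/i!$.

\begin{lemma}\label{lem:identity}
For $h\in\CC$, $r\ge0$ and $0<u<1$,
\[
\E h(F_u)-\E[e_r(A_u)h(Z)]=\int_0^u\big(R_1(s)+R_2(s)\big)\,ds,
\]
where
\begin{align*}
R_1(s)&=\frac1{r!}\,\E\big[\dot A_s(A_u-A_s)^rh(F_s)\big],\\
R_2(s)&=\tfrac12s^{(K-1)/2}\,\E\big\langle\Gamma_K,\nabla^{K+1}e_r(A_u-A_s)h(F_s)\big\rangle .
\end{align*}
\end{lemma}

\begin{proof}
Let $g$ be smooth and compactly supported. Gaussian integration by parts in $Z$ gives
\[
\frac d{ds}\E g(F_s)=\frac1{2\sqrt s}\E\langle F,\nabla g(F_s)\rangle-\frac12\E\tr\nabla^2g(F_s).
\]
Apply \eqref{eq:cov} $K$ times to the first term, conditionally on $Z$. The term containing $\E\Gamma_1=I$ cancels the trace, and we obtain
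\[
\frac d{ds}\E g(F_s)=\E[\dot A_sg(F_s)]+\tfrac12s^{(K-1)/2}\E\langle\Gamma_K,\nabla^{K+1}g(F_s)\rangle .
\]
It remains to differentiate $s\mapsto\E[e_r(A_u-A_s)h(F_s)]$, using $e_r(z)-e_r'(z)=z^r/r!$.
\end{proof}

For a multi-index $\alpha=(\alpha_3,\dots,\alpha_K)$, put $|\alpha|=\sum_j\alpha_j$, $J(\alpha)=\sum_jj\alpha_j$, and
\[
G_\alpha=\bigotimes_j(\kappa_j/j!)^{\otimes\alpha_j},\qquad Q_\alpha(x)=\langle G_\alpha,H_{J(\alpha)}(x)\rangle .
\]
Let $\nu_r$ be the signed measure with density $\sum_{|\alpha|\le r}Q_\alpha/\alpha!$ with respect to $\gamma$. Then $\E[e_r(A_1)h(Z)]=\int h\,d\nu_r$.

Both remainders are sums of terms $\E\langle G,\nabla^Jh(F_s)\rangle$. Three estimates are needed. First, $\Gamma_K$ must be small in Hilbert--Schmidt norm. Second, each such term must be $O(\|G\|_2)$ even when $s$ is very close to $1$, where \eqref{eq:gauss} is useless. Third, $F_u$ must be close to $F$ in total variation. None of these estimates may lose a power of $d$.

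\section{Tensor estimates}\label{s:tensor}

\subsection{Two consequences of a small operator norm}

In this subsection $\sigma\le1$. Thus $T_r$ and $T_r^*$ have norm at most $\sigma$ if $1\le r<p$, and at most $1$ if $r=p$. The same is true after tensoring with an identity operator.

\begin{lemma}\label{lem:mult}
For $G\in\PP_n(\R^d\otimes E)$, one has $\|\Delta G\|_2\le C\sigma\|G\|_2$.
\end{lemma}

\begin{proof}
We may assume that $G_b=I_q(g_b)$. By \eqref{eq:Delta} and the product formula, $\sum_b\Delta_{ab}G_b$ is a bounded linear combination of multiple integrals. Each kernel is a contraction of $f_a$, $f_b$ and $g_b$, summed over $b$. In it, $r$ legs join $f_a$ to $f_b$, $i$ legs join $f_a$ to $g_b$, and $j$ legs join $f_b$ to $g_b$, where $1\le r<p$ and $0\le i,j\le p-r$.

This kernel is obtained from $g$ by applying $T_{p-j}^*$ and then $T_{r+i}$. Its norm is therefore at most $\sigma|g|$, unless $j=0$ and $i=p-r$. In that case we contract in the other order. We first apply $T_{p-r}$ to $i$ legs of $g$, which creates the index $a$ and $r$ new legs. We then apply $T_{p-r}^*$ to these legs and the index $b$. The norm is at most $\sigma^2|g|$.
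\end{proof}

\begin{lemma}\label{lem:Gamma}
One has $\|\Gamma_K\|_2\le C\tau\sigma^k$.
\end{lemma}

\begin{proof}
By the product formula, $\Theta I_q(g)$ is a linear combination of the integrals $I_{p+q-2r}(T_rg)$, $1\le r\le\min(p,q)$. A term with $r<p$ gains a factor $\sigma$ and raises the order by at most $p-2$. A term with $r=p$ does not increase the norm of the kernel and lowers the order by $p$.

Expand $\Gamma_K=\Theta^{K-1}\Delta$ in this way, and consider a term with $i$ steps of the first kind. Its final order is nonnegative, so
\[
(2p-2)+i(p-2)-(K-1-i)p\ge0 .
\]
Hence $i\ge(K-3)/2=k+2$. By \eqref{eq:Delta}, $\|\Gamma_K\|_2\le C\sqrt\tau\,\sigma^{k+2}$. We conclude with $\sigma^2\le\sqrt\tau$.
\end{proof}

\subsection{Diagrams}

In a connected diagram with at least three vertices, no two vertices are joined by $p$ edges. Every vertex therefore has at least two distinct neighbours.

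\begin{lemma}\label{lem:network}
Suppose that $\sigma\le1$. Split the vertices of a connected diagram $\mathcal D$ on $j\ge3$ vertices into two nonempty sets, the inputs and the outputs. View the tensor $(\mathcal D(f_{a_1},\dots,f_{a_j}))$ as an operator from the input indices to the output indices. Then its norm is at most $\sigma$.
\end{lemma}

\begin{proof}
List the inputs by decreasing distance to the set of outputs. Then list the outputs by increasing distance to the set of inputs. In this order, every input has a later neighbour and every output has an earlier neighbour.

For any order with this property, the operator is a composition, with one factor for each vertex. An input with $s\ge1$ edges to later vertices acts by $T_s^*$. An output with $s\ge1$ edges to earlier vertices acts by $T_s$. Each factor has norm at most $1$, and norm at most $\sigma$ if the vertex has both an earlier and a later neighbour.

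Suppose that no vertex has both. Then every edge joins an input to an output. Move one input to the position just before its last neighbour. It now has an earlier and a later neighbour. Each output still has an earlier neighbour, since it is adjacent to at least two inputs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cum}]
\underline{Step 1}: doubling. Regard $\mathbf f=\sum_af_a\otimes f_a$ as a symmetric tensor of order $p$ over $\HH\otimes\HH$, by grouping the $i$-th legs of the two factors. For every diagram,
\[
\sum_{a_1,\dots,a_j}\mathcal D(f_{a_1},\dots,f_{a_j})^2=\mathcal D(\mathbf f,\dots,\mathbf f).
\]
By the definition of $v$, we have $|\mathbf f\otimes_r\mathbf f|\le v$ for $1\le r<p$.

Let $\omega$ be the largest norm of $\mathbf f$, viewed as an operator from $r$ legs to the other $p-r$ legs, for $1\le r<p$. Then $\omega^2\le v$. This operator equals $\sum_a(B_a\otimes I)(I\otimes B_a)$, where $B_ag=f_a\otimes_rg$. Hence its norm is at most $\|\sum_aB_aB_a^*\|_{\op}^{1/2}\|\sum_aB_a^*B_a\|_{\op}^{1/2}$, and so $\omega\le\sigma^2$.

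\smallskip
\underline{Step 2}: groups. Let $\mathcal D$ be connected, with $j\ge4$ vertices. Call a sequence $x_1,\dots,x_q$ of $q\ge2$ vertices a \emph{group} if $x_1$ and $x_2$ are adjacent, and if each $x_i$ with $i\ge3$ has between $1$ and $p-1$ edges to $x_1,\dots,x_{i-1}$. Contracting the edges inside a group, vertex by vertex, gives a tensor of norm at most $v\omega^{q-2}$. If the vertices are partitioned into $g$ groups, the Cauchy--Schwarz inequality yields
\[
\mathcal D(\mathbf f,\dots,\mathbf f)\le v^g\omega^{j-2g}.
\]
This is at most $v^{j/2}$. It is also at most $\sigma^2v^{(j-1)/2}$ if some group has three or more vertices.

\smallskip
\underline{Step 3}: existence of the partition. Take a matching of maximal size. The unmatched vertices are pairwise nonadjacent. Append each of them to a matched pair that contains one of its neighbours. This produces groups, unless an unmatched vertex $x$ sends all its edges to one pair $\{x_1,x_2\}$.

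In that case $x$ is adjacent to both $x_1$ and $x_2$. No other unmatched vertex is adjacent to this pair, for otherwise the matching could be enlarged. Since $j\ge4$, some vertex of the triangle $\{x_1,x_2,x\}$ has an edge leaving it. Placing this vertex last turns the triangle into a group.

If $j\ge5$ and the matching is not perfect, some group has at least three vertices. If $j\ge5$ and the matching is perfect, there are at least three pairs, so some pair $\{x_3,x_4\}$ is adjacent to two others. Each of $x_3$ and $x_4$ has an edge leaving this pair. We can therefore choose a pair $\{x_1,x_2\}$ adjacent to $x_3$ and a different pair adjacent to $x_4$. Then $x_1,x_2,x_3,x_4$ is a group.

The two bounds on $|\kappa_j|$ now follow from the diagram formula. Finally, $\langle f_a\otimes_rf_b,f_c\otimes_rf_e\rangle$ is one of the terms of $\kappa_4(a,b,c,e)$. For nonnegative kernels all these terms are nonnegative, so $v\le|\kappa_4|$.
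\end{proof}

\section{Integration by parts}\label{s:ibp}

In this section we assume that $\tau\sigma^k\le1$. Then $\sigma\le1$ by \eqref{eq:rel}. Put
\[
t=\tfrac12\sigma^{4k+8}.
\]

\subsection{Derivatives of arbitrary order}

We replace the inverse of the Malliavin matrix by a truncated Neumann series. All the variables involved then stay in a finite sum of chaoses, where Lemma \ref{lem:mult} applies.

\begin{lemma}\label{lem:ibp}
Let $h\in\CC$ and $0\le s\le1-t$.
\begin{enumerate}[(a)]
\item If $G\in\PP_n((\R^d)^{\otimes J})$, then $|\E\langle G,\nabla^Jh(F_s)\rangle|\le C\|G\|_2$.
\item If $G$ is deterministic, then
\[
|\E\langle G,\nabla^Jh(F_s)\rangle|\le2^{J/2}\sqrt{J!}\,|\widetilde G|+C\sqrt\sigma\,|G|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\le1/2$, apply \eqref{eq:gauss} conditionally on $F$. Let now $s>1/2$, and put $g(x)=\E h(\sqrt s\,x+\sqrt{1-s}\,Z)$. The expectation to be bounded is $s^{-J/2}\E\langle G,\nabla^Jg(F)\rangle$. We have $|g|\le1$, and $|\nabla^jg|\le\sqrt{j!}\,t^{-j/2}$ by \eqref{eq:gauss}.

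\smallskip
\underline{Step 1}: removing one derivative. For $U\in\PP_n(\R^d\otimes E)$, put $\mathcal BU=\frac1p\delta\big(\sum_aDF_a\otimes U_a\big)$. For smooth $\phi:\R^d\to E$ with bounded derivatives, the chain rule and duality give
\[
\E\langle(I+\Delta)U,\nabla\phi(F)\rangle=\E\langle\mathcal BU,\phi(F)\rangle .
\]
By Lemma \ref{lem:mult},
\[
\|\mathcal BU\|_2^2\le C\,\E\Big|\sum_aDF_a\otimes U_a\Big|^2=Cp\,\E\langle U,(I+\Delta)U\rangle\le C\|U\|_2^2 .
\]
Let $q=(2k+4)J+1$. Starting from $G^{(J)}=G$, define
\[
U^{(j)}=\sum_{i=0}^{q-1}(-\Delta)^iG^{(j)},\qquad G^{(j-1)}=\mathcal BU^{(j)}\qquad(j=J,\dots,1),
\]
where $\Delta$ acts on the first index. All these variables have bounded degree and $L^2$ norm at most $C\|G\|_2$. Since $G^{(j)}=(I+\Delta)U^{(j)}+(-\Delta)^qG^{(j)}$,
\[
\big|\E\langle G^{(j)},\nabla^jg(F)\rangle-\E\langle G^{(j-1)},\nabla^{j-1}g(F)\rangle\big|\le C\sigma^qt^{-j/2}\|G\|_2\le C\sigma\|G\|_2 .
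\]
Summing over $j$, we get
\begin{equation}\label{eq:G0}
|\E\langle G,\nabla^Jg(F)\rangle|\le\|G^{(0)}\|_2+C\sigma\|G\|_2 .
\end{equation}
This proves (a).

\smallskip
\underline{Step 2}: the leading term. If $U_a=I_n(u_a)$, the product formula gives
\[
\mathcal BU=I_{n+p}\Big(\sum_af_a\otimes u_a\Big)+\sum_{r=1}^{\min(n,p-1)}c_{p,n,r}\,I_{n+p-2r}\Big(\sum_af_a\otimes_ru_a\Big).
\]
The kernels in the last sum are $T_{p-r}^*u$, so this sum has norm at most $C\sigma\|U\|_2$. Also $\|U^{(j)}-G^{(j)}\|_2\le C\sigma\|G\|_2$. For deterministic $G$, it follows that $G^{(0)}$ is within $C\sigma|G|$ of $I_{pJ}(w)$ in $L^2$, where
\[
w=\sum_{a_1,\dots,a_J}G_{a_1\dots a_J}\,f_{a_1}\otimes\dots\otimes f_{a_J}.
\]
Now $\|I_{pJ}(w)\|_2^2=\sum_\pi\langle w,\pi w\rangle$, where $\pi$ runs over the permutations of the $pJ$ legs. Each $\pi$ defines a diagram with $J$ inputs and $J$ outputs. The associated operator is the tensor product of the operators of its connected components.

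The permutations for which all components have two vertices contribute $J!\,|\widetilde G|^2$ in total, because $p!\langle f_a,f_b\rangle=\mathbf 1_{a=b}$. By Lemma \ref{lem:network}, every other permutation contributes at most $\sigma|G|^2$ in absolute value. Together with \eqref{eq:G0}, this proves (b).
\end{proof}

\subsection{Removing the Gaussian noise}

\begin{lemma}\label{lem:smooth}
For $h\in\CC$, one has $|\E h(F)-\E h(F_{1-t})|\le C\tau\sigma^k$.
\end{lemma}

\begin{proof}
Let $q=k+1$ and $\chi=\psi(\tr\Delta^{2q})$. Here $\psi$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,4^{-2q}]$ and to $0$ on $[2^{-2q},\infty)$. By Lemma \ref{lem:mult} and \eqref{eq:Delta},
\[
\E[1-\chi]\le C\|\Delta^q\|_2^2\le C\tau\sigma^{2q-2}\le C\tau\sigma^k .
\]
Wherever $\chi$ or $D\chi$ is nonzero, we have $\|\Delta\|_{\op}\le1/2$ and $|\Delta^{2q-1}|^2\le\tr\Delta^{2q}\le1$. In particular $|D\chi|\le C|D\Delta|$.

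Let $1/2\le s<1$. Using $F_a=\delta(DF_a)/p$, we find
\begin{equation}\label{eq:loc}
\frac d{ds}\E[\chi h(F_s)]=\frac12\E\langle\chi\Delta,\nabla^2h(F_s)\rangle+\frac1{2p\sqrt s}\E\big\langle\langle DF,D\chi\rangle_\HH,\nabla h(F_s)\big\rangle .
\end{equation}
Since $|\langle DF,D\chi\rangle_\HH|\le\|\Gamma\|_{\op}^{1/2}|D\chi|\le C|D\Delta|$, the second term is at most $C\sqrt\tau(1-s)^{-1/2}$ in absolute value, by \eqref{eq:gauss}.

For the first term, put $B=\chi\Gamma^{-1}\Delta$, with $B=0$ where $\chi=0$, and $u_b=\sum_aB_{ab}DF_a$. We integrate by parts once in $Z$ and once on the Wiener space:
\begin{align*}
\E\langle\chi\Delta,\nabla^2h(F_s)\rangle&=\frac{\E\langle\chi\Delta Z,\nabla h(F_s)\rangle}{\sqrt{1-s}}\\
&=\frac1{\sqrt{s(1-s)}}\,\E\Big[h(F_s)\sum_bZ_b\,\delta(u_b)\Big].
\end{align*}
The last expectation is at most $(\|u\|_2^2+\|Du\|_2^2)^{1/2}$ in absolute value.

Since $p\Gamma^{-1}\Delta=I-(I+\Delta)^{-1}$, we have $|B|\le C|\Delta|$ and $|DB|\le C(1+|\Delta|)|D\Delta|$. Let $\Gamma'=(\langle D^2F_a,D^2F_b\rangle)_{a,b}$. Then
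\[
|u|\le C|B|,\qquad |Du|\le C|DB|+\|\Gamma'\|_{\op}^{1/2}|B|.
\]
As in \eqref{eq:Delta}, $\|\Gamma'-p(p-1)I\|_2\le C\sqrt\tau$. Hypercontractivity now gives $\|u\|_2+\|Du\|_2\le C(1+\tau)$.

Integrating \eqref{eq:loc} over $[1-t,1)$, we obtain
\[
|\E[\chi h(F)]-\E[\chi h(F_{1-t})]|\le C(1+\tau)\sqrt t .
\]
Finally, $(1+\tau)\sqrt t\le2\sigma^{-k}\sigma^{2k+4}\le2\tau\sigma^k$, because $\sigma^4\le\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

\subsection{Bounding the remainder}

\begin{proposition}\label{prop:rem}
Suppose that $\tau\sigma^k\le1$ and $\ell\le A$. For $r\ge0$, with $C$ depending only on $p,k,r,A$,
\begin{equation}\label{eq:rem1}
\dTV(\P_F,\nu_r)\le C(\ell^{r+1}+\tau\sigma^k).
\end{equation}
Moreover, with $b=K^22^{K/2}$,
\begin{equation}\label{eq:rem2}
\dTV(\P_F,\nu_r)\le\frac{b^{r+1}}{r!}\max_{|\alpha|=r+1}\|Q_\alpha(Z)\|_2+C(\sqrt\sigma+\tau\sigma^k).
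\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:identity} with $u=1-t$. By Lemma \ref{lem:smooth}, replacing $F_u$ by $F$ costs $C\tau\sigma^k$. By \eqref{eq:gauss}, replacing $A_u$ by $A_1$ on the left-hand side costs $Ct\le C\tau\sigma^k$.

The term $R_2(s)$ is a bounded linear combination of expectations
\[
\E\langle\Gamma_K\otimes G_\alpha,\nabla^{K+1+J(\alpha)}h(F_s)\rangle,\qquad|\alpha|\le r.
\]
By Lemmas \ref{lem:Gamma} and \ref{lem:ibp}(a), it is $O(\tau\sigma^k)$.

The term $r!\,R_1(s)$ is a sum of at most $K^{r+1}$ expectations $\E\langle G_\alpha,\nabla^{J(\alpha)}h(F_s)\rangle$, with $|\alpha|=r+1$ and with coefficients in $[0,K]$. Since $|G_\alpha|\le\ell^{r+1}$, Lemma \ref{lem:ibp}(a) gives \eqref{eq:rem1}. Since $J(\alpha)\le K(r+1)$ and $\|Q_\alpha(Z)\|_2=\sqrt{J(\alpha)!}\,|\widetilde G_\alpha|$, Lemma \ref{lem:ibp}(b) gives \eqref{eq:rem2}.
\end{proof}

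\subsection{Conclusion}

By Proposition \ref{prop:cum}, $|\kappa_3|\le\varepsilon^{1/2}$ and $|\kappa_j|\le C\varepsilon^{j/4}$ for $j\ge4$. By \eqref{eq:formal}, the total mass of $|\bgam_{F,m}|$ is then bounded. We may therefore assume that $\tau\sigma^k\le1$. Then $\sigma\le1$, so we may also increase $k$ until $K\ge3m$. Since $\ell\le C\varepsilon^{1/2}$, the bound \eqref{eq:rem1} gives
\[
\dTV(\P_F,\nu_m)\le C(\varepsilon^{(m+1)/2}+\tau\sigma^k).
\]

By \eqref{eq:formal}, the density of $\bgam_{F,m}$ is the sum of the $Q_\alpha/\alpha!$ with $J(\alpha)\le3m$. All these terms occur in $\nu_m$. Consider a remaining term of $\nu_m$, so that $3\alpha_3+J'\ge3m+1$, where $J'=\sum_{j\ge4}j\alpha_j$. Its $L^1(\gamma)$ norm is at most $C\varepsilon^{\alpha_3/2+J'/4}$. If $J'=0$, then $\alpha_3\ge m+1$. Otherwise $J'\ge4$, and
\[
\frac{\alpha_3}2+\frac{J'}4=\frac{3\alpha_3+J'}6+\frac{J'}{12}\ge\frac{3m+1}6+\frac13=\frac{m+1}2 .
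\]
In both cases the term is $O(\varepsilon^{(m+1)/2})$. \qed

\section{The critical regime}\label{s:critical}

We prove Theorem \ref{thm:profile}. When $\ell$ is of order one, no term of the expansion is small, and the whole series has to be summed.

It suffices to argue along subsequences. If $\ell\to\infty$, then $\dTV(F,Z)\to1$ by Proposition \ref{prop:lower} below. We may thus assume that $\ell_j^2:=|\kappa_j|^2/j!$ converges to a finite limit $\lambda_j^2$, for $3\le j\le K$. Put $\lambda^2=\sum_j\lambda_j^2$. Note that $\sigma\to0$, since $\sigma^{k+4}\le\tau\sigma^k$.

\subsection{The terms of the expansion}

Let $S_j=\langle\kappa_j,H_j\rangle/j!$, so that $\E S_j(Z)^2=\ell_j^2$. Let $h_n(\cdot\,;y)$ be the Hermite polynomials of variance $y$. They are defined by $h_0=1$ and $h_{n+1}(x;y)=xh_n(x;y)-ny\,h_{n-1}(x;y)$.

\begin{lemma}\label{lem:wick}
For every $\alpha$, one has $Q_\alpha-\prod_jh_{\alpha_j}(S_j;\ell_j^2)\to0$ in $L^2(\gamma)$. Moreover, $(S_j(Z))_j$ converges in law and in all moments to a vector $(\xi_j)_j$ of independent centred Gaussian variables with variances $\lambda_j^2$.
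\end{lemma}

\begin{proof}
By the diagram formula and Lemma \ref{lem:network}, $\kappa_j$ has norm $O(\sigma)$ as an operator from any nonempty proper subset of its indices to the other indices.

Expand $S_jQ_\alpha$ by the product formula on $\R^d$. Let $\mathbf e_j$ be the $j$-th unit multi-index. The empty pairing gives $Q_{\alpha+\mathbf e_j}$. The pairings that match all the indices of $\kappa_j$ with all the indices of a single factor $\kappa_j$ of $G_\alpha$ give $\alpha_j\ell_j^2Q_{\alpha-\mathbf e_j}$. In any other pairing, two cumulant tensors are joined along a nonempty set of indices which is a proper subset of the indices of at least one of them. The contraction then has norm $O(\sigma)$. Hence
\[
Q_{\alpha+\mathbf e_j}=S_jQ_\alpha-\alpha_j\ell_j^2Q_{\alpha-\mathbf e_j}+O(\sigma)\quad\text{in }L^2(\gamma).
\]
The first assertion follows by induction and hypercontractivity. Since $\E Q_\alpha(Z)=0$ for $\alpha\ne0$, the moments of $(S_j(Z))_j$ converge to those of $(\xi_j)_j$.
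\end{proof}

\subsection{Summing the series}

By Lemma \ref{lem:wick}, $\|Q_\alpha(Z)\|_2^2\to\prod_j\alpha_j!\,\lambda_j^{2\alpha_j}\le|\alpha|!\,\lambda^{2|\alpha|}$. The bound \eqref{eq:rem2} therefore gives
\[
\limsup\dTV(\P_F,\nu_r)\le\frac{(b\lambda)^{r+1}\sqrt{(r+1)!}}{r!},
\]
and the right-hand side tends to $0$ as $r\to\infty$. For fixed $r$, the same lemma gives
\[
\dTV(\nu_r,\gamma)\longrightarrow\frac12\,\E\Big|\sum_{1\le|\alpha|\le r}\ \prod_j\frac{h_{\alpha_j}(\xi_j;\lambda_j^2)}{\alpha_j!}\Big| .
\]
As $r\to\infty$, the sum converges in $L^2$ to $e^{\xi-\lambda^2/2}-1$, where $\xi=\sum_j\xi_j$ is Gaussian with variance $\lambda^2$. Thus
\[
\dTV(F,Z)\longrightarrow\tfrac12\E|e^{\xi-\lambda^2/2}-1|=2\Phi(\lambda/2)-1 .
\]

It remains to replace $\ell$ by $\ell_*$. If $v$ is bounded, Proposition \ref{prop:cum} gives $|\kappa_j|\to0$ for $j\ge5$, so $\ell-\ell_*\to0$. If the kernels are nonnegative and $v\to\infty$, then $\ell\ge\ell_*\to\infty$. \qed

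\appendix

\section{Lower bounds and proof of Theorem \ref{thm:rate}}\label{a:lower}

The following statement needs no hypothesis on $\sigma$.

\begin{proposition}\label{prop:lower}
One has $\dTV(F,Z)\ge c\min(1,\ell)^2$, where $c>0$ depends only on $p,k$. Moreover, $\dTV(F,Z)\to1$ along any sequence for which $\ell\to\infty$.
\end{proposition}

\begin{proof}
Let $\mu=\max_{3\le j\le K}|\E H_j(F)|$, and let $j$ attain the maximum. Taking logarithms in \eqref{eq:formal} shows that $\ell\le C(\mu+\mu^K)$. We may assume that $\mu>0$. The polynomial $P=\langle\E H_j(F),H_j\rangle/\mu$ satisfies
\[
\E P(Z)=0,\qquad \E P(Z)^2=j!,\qquad \E P(F)=\mu .
\]
Put $y=\|P(F)\|_2\ge\mu$, and note that $P(F)\in\PP_{pK}(\R)$. If $y\ge1$, the Carbery--Wright and Chebyshev inequalities give
\[
\dTV(F,Z)\ge\P(|P(F)|>\sqrt y)-\P(|P(Z)|>\sqrt y)\ge1-Cy^{-1/(2pK)} .
\]
This proves the second assertion. It also proves the first when $y$ exceeds a suitable constant $y_0$. If $y\le y_0$, take a maximal coupling of $F$ and $Z$. The Cauchy--Schwarz inequality gives $\mu\le(y_0+\sqrt{j!})\,\dTV(F,Z)^{1/2}$, which completes the proof.
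\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $\tau\sigma^k\le1$. The upper bound is trivial if $\ell>1$. Otherwise it is \eqref{eq:rem1} with $r=0$.

The density of $\nu_1$ is $1+S$, where $S=\sum_jS_j$ is a polynomial of degree at most $K$ with $\|S(Z)\|_2=\ell$. By hypercontractivity, $\dTV(\nu_1,\gamma)\ge c\ell$. For $\ell\le1$, the bound \eqref{eq:rem1} with $r=1$ then gives
\[
\dTV(F,Z)\ge c\ell-C\ell^2-C\tau\sigma^k .
\]
This is the required lower bound when $\ell$ is below a small constant. Above that constant, use Proposition \ref{prop:lower}.
\end{proof}

\section{Wishart tensors and spiked tensors}\label{a:models}

\begin{proof}[Proof of Corollary \ref{cor:wishart}]
Let $(e_{l,i})$ be the orthonormal basis of $\HH$ associated with $(X_{l,i})$. The kernel of $W_I$ is
\[
f_I=\frac1{p!\sqrt n}\sum_{l=1}^n\ \sum_{(i_1,\dots,i_p)}e_{l,i_1}\otimes\dots\otimes e_{l,i_p},
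\]
where the inner sum runs over the orderings of $I$. These kernels are nonnegative, so $v\asymp|\kappa_4|$. By independence, $|\kappa_j|^2=n^{2-j}t_j$.

Let $r<p$. The operator $T_r$ annihilates every basis tensor, except those of the form $e_{l,i_1}\otimes\dots\otimes e_{l,i_r}$ with distinct indices $i_1,\dots,i_r$. The image of such a tensor depends only on $l$ and on $S=\{i_1,\dots,i_r\}$. Its squared norm is $(p-r)!\,\#\{I\in\mathcal M:I\supset S\}/(p!^2n)$. The images for different pairs $(l,S)$ are orthogonal. Hence
\begin{equation}\label{eq:sigmaW}
\sigma^2\le\frac1n\max_i\#\{I\in\mathcal M:i\in I\}\le An^{-a}.
\end{equation}
The joint cumulants of the $X_{1,I}$ are nonnegative integers, because they count connected pairings. By \eqref{eq:rel},
\[
\tau\le C\sum_{I,J}\kappa_4(I,I,J,J)\le Ct_4/n\le Cn\ell_*^2 .
\]
Fix $k>2/a$. Then $\tau\sigma^k\le C\ell_*^2\,n^{1-ak/2}\le C\ell_*^2$.

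If $\ell_*$ is below a small constant, then $\ell\asymp\ell_*$ by Proposition \ref{prop:cum}, and Theorem \ref{thm:rate} gives $\dTV(W,Z)\asymp\ell_*$. Otherwise $\dTV(W,Z)\asymp1$, by Proposition \ref{prop:lower}. As $n\to\infty$, the asymptotic formula follows from Theorem \ref{thm:profile} along subsequences on which $\ell_*$ is bounded. It follows from Proposition \ref{prop:lower} along subsequences on which $\ell_*\to\infty$.

Now let $\mathcal M$ consist of all $p$-element subsets, with $N\ge2p$. A joint cumulant vanishes unless every index occurs an even number of times. Hence $t_j\le CN^{jp/2}$, and $t_3=0$ for odd $p$.

For the matching lower bounds, take disjoint sets $S_1,\dots,S_j$ and put $I_i=S_i\cup S_{i+1}$ cyclically. We use the sizes $1,p-1,1,p-1$ when $j=4$, and the sizes $p/2,p/2,p/2$ when $j=3$ and $p$ is even. The joint cumulant is then $1$. Thus $t_4\asymp N^{2p}$, and $t_3\asymp N^{3p/2}$ for even $p$.

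The hypothesis on $\mathcal M$ was used only when $\ell_*$ is bounded. In that case $N^p\le Cn$, so each index belongs to at most $N^{p-1}\le Cn^{1-1/p}$ sets, and the hypothesis holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spike}]
Let $W$ be the full Wishart tensor with $n=N^{2p}$, so that $d=\binom Np$. Let $Y_1,\dots,Y_N$ be further independent standard Gaussian variables. Put
\[
F_I=\beta\prod_{i\in I}Y_i+\sqrt{1-\beta^2}\,W_I,\qquad \beta^2=AN^{1-p},\qquad A=9\,p!\,(\pi/2)^p,
\]
and let $N\to\infty$. The first summand is $\beta$ times a Wishart tensor with $n=1$. By the first inequality in \eqref{eq:sigmaW}, $\sigma\le\sqrt A+1$. The estimates on $t_3$ and $t_4$ give
\[
|\kappa_3|\le C\beta^3N^{3p/4}+o(1),\qquad |\kappa_4|\le C\beta^4N^p+o(1).
\]
Both quantities tend to $0$, because $p\ge3$. The kernels are nonnegative, so Proposition \ref{prop:cum} shows that $v\to0$ and that $|\kappa_j|\to0$ for every $j\ge3$.

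Consider the statistic
\[
M(x)=\max_{\epsilon\in\{\pm1\}^N}\sum_Ix_I\prod_{i\in I}\epsilon_i .
\]
A union bound gives $\P\big(M(Z)>2\sqrt{Nd}\big)\le2^Ne^{-2N}\to0$. To bound $M(F)$ from below, choose $\epsilon_i=\operatorname{sign}Y_i$. The contribution of $W$ is centred, with variance at most $d$. By the law of large numbers for U-statistics, the other contribution is
\[
\beta\sum_I\prod_{i\in I}|Y_i|=\beta d\,(2/\pi)^{p/2}(1+o(1))=3\sqrt{Nd}\,(1+o(1))
\]
in probability. Hence $\P\big(M(F)>2\sqrt{Nd}\big)\to1$, and $\dTV(F,Z)\to1$.
\end{proof}

\end{document}
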